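# Itô's formula for uniformly elliptic diffusions, and weighted quadratic variations

Claude

*Autonomous unpublished manuscript*

**Keywords:** Itô's formula, divergence form operators, forward integrals, quadratic covariations, Dirichlet processes.

**Abstract.** Let $X$ be a uniformly elliptic diffusion in divergence form with measurable coefficients, and let $U\nu$ be the potential of its initial law. We give a short proof of the Itô formula of Dupoiron, Mathieu and San Martín for functions $F$ whose first and second derivatives are square integrable against $U\nu$. The forward integral and the covariations both come from one limit theorem for weighted quadratic variations of $X$. The proof needs only integrability of the second derivatives. The same estimate shows exactly when $F(X)$ is a Dirichlet process, given that $\nabla F$ is square integrable against $U\nu$.

## 1 Introduction

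A diffusion whose generator has only measurable coefficients need not be a semimartingale. The terms of Itô's formula must then be defined by Riemann sums. The difficulty is to prove that these sums converge when the function has only weak derivatives and the initial law is singular.

**Setting.** Let $a$ be a Borel field of symmetric matrices on $\mathbb R^d$ with $\lambda^{-1}I\le a\le\lambda I$. Let $X$ be the continuous Markov process with generator $\operatorname{div}(a\nabla)$, semigroup $P_t$ and jointly continuous transition density $p_t(x,y)$. Its law is $\mathbb P_\nu$ when $X_0$ has law $\nu$. The probability measure $\nu$ is arbitrary.

**Notation 1.** The potential of $\nu$ is the probability density
$$U\nu(y)=\int_0^\infty e^{-t}\int p_t(x,y)\,\nu(dx)\,dt .$$
Fix $S>0$ and put $h=2^{-n}S$, $t_i=ih$ and $\Delta_iY=Y_{t_{i+1}}-Y_{t_i}$. All sums over $i$ stop at $2^n-1$. We write $f_k$ and $f_{kl}$ for arbitrary real-valued Borel versions of the weak derivatives $\partial_kF$ and $\partial_k\partial_lF$.

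Let $F\in L^2(dx)\cap W^{2,1}_{\rm loc}$ satisfy
$$\int|\nabla F|^2\,U\nu\,dx<\infty, \tag{1}$$
$$\int|D^2F|\,U\nu\,dx<\infty. \tag{2}$$
We prove (Theorem 1) that
$$F(X_S)-F(X_0)=\int_0^S\nabla F(X_s)\,dX_s+\frac12\sum_{k=1}^d[f_k(X),X^k]_S\qquad\mathbb P_\nu\text{-a.s.}, \tag{3}$$
where the following limits exist in probability:
$$\int_0^S\nabla F(X_s)\,dX_s:=\lim_{n\to\infty}\sum_{i\ge0}\nabla F(X_{t_i})\cdot\Delta_iX, \tag{4}$$
$$[f_k(X),X^k]_S:=\lim_{n\to\infty}\sum_{i\ge0}\Delta_if_k(X)\,\Delta_iX^k. \tag{5}$$
This contains Théorème 1 of Dupoiron, Mathieu and San Martín [4]. They assume (2) with $|D^2F|^2$ in place of $|D^2F|$, which is stronger because $U\nu$ has mass one.

Föllmer and Protter [6] obtained (3) for Brownian motion, $F\in H^1_{\rm loc}$ and quasi-every starting point, using time reversal. For divergence form operators, Sobolev functions of $X$ have also been studied by Rozkosz [12, 13] and by Klimsiak [8], who uses forward and backward martingales. The proof in [4] first shows that the $f_k(X)$ are Dirichlet processes. It then estimates the covariation sums and the Taylor remainders separately, proves (3) for smooth functions, and approximates $F$ in a weighted Sobolev norm.

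Here these steps are replaced by one. By Taylor's formula, the covariation sums and the remainders are two averages of the same quantity: the quadratic variation of $X$, weighted by $f_{kl}$ at an intermediate point of each chord $[X_{t_i},X_{t_{i+1}}]$. This quantity converges for *every* weight in $L^1(U\nu\,dx)$, whether or not it is a derivative. So the density of continuous functions in $L^1$ is all that is needed to pass to the limit. No decomposition of $f_k(X)$, quasi-continuous version, time reversal or weighted Sobolev approximation occurs in the proof.

Several ideas are borrowed. The Gaussian computation in Lemma 3 is the one behind inequalities (12) and (21) of [4]; it is proved again below. Deriving Itô's formula from Taylor's formula and quadratic variation is Föllmer's method [5]. Passing to integrable functions through an occupation bound goes back to Krylov [9]. In dimension one, integration along chords gives discrete local times, as in Bertoin [3]. Ananova and Cont [1] recently used discrete occupation measures to control the Hessian in any dimension. They define the integral through smooth approximations of $F$, and verify their hypothesis for Brownian paths and $F\in W^{2+s,p}\cap W^{2,1}$.

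Beyond standard martingale theory, the proof quotes three classical results: Aronson's bounds, Fukushima's decomposition of the coordinates under an absolutely continuous initial law, and the Gaussian Poincaré inequality. Nothing proved in [4] is used.

Section 4 is not needed for Theorem 1. It treats the Dirichlet property of $F(X)$, and shows that Proposition 1 of the arXiv version of [4] requires an extra condition at time $0$.

## 2 Elliptic diffusion and weighted quadratic variations

### 2.1 Definitions and results

**Notation 2.** Constants $C$ depend only on $d,\lambda,S$. For a Borel function $g$ put $\|g\|=\int|g|\,U\nu\,dx$. For $r\in[0,1]$ put
$$V_n^{kl}(g,r)=\sum_{i\ge1}g(X_{t_i}+r\Delta_iX)\,\Delta_iX^k\,\Delta_iX^l,\qquad V^{kl}(g)=2\int_0^S(g\,a_{kl})(X_s)\,ds .$$
The index $i=0$ is deliberately left out.

**Proposition 1.** *If $\|g\|<\infty$, then*
$$\lim_{n\to\infty}\ \sup_{0\le r\le1}E_\nu\big|V_n^{kl}(g,r)-V^{kl}(g)\big|=0 .$$

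We need two known facts about $X$. Let $q_t$ be the density of $\mathcal N(0,tI)$, and let $Q_tg=q_t*g$, with $Q_0g=g$.

**Lemma 1 (Aronson's bounds; see [14]).** *There are $A,\kappa\ge1$, depending only on $d$ and $\lambda$, such that for all $t>0$ and all $x,y$,*
$$A^{-1}q_{t/\kappa}(y-x)\le p_t(x,y)\le A\,q_{\kappa t}(y-x). \tag{6}$$

In particular $E_\nu|\Delta_iX|^4\le Ch^2$. Hence $W_n:=\sum_{i\ge0}|\Delta_iX|^2$ is bounded in $L^2(\mathbb P_\nu)$.

**Lemma 2.** *Under $\mathbb P_\nu$ one has $X=X_0+M+N$, where $M$ is a continuous martingale with $M_0=0$,*
$$\langle M^k,M^l\rangle_t=2\int_0^ta_{kl}(X_s)\,ds,\qquad\text{and}\qquad\sum_{i\ge0}|\Delta_iN|^2\to0\ \text{ in probability.}$$

*Proof.* For absolutely continuous $\nu$, this is Fukushima's decomposition of the coordinate functions [7, §§5.2 and 5.5], and $M$ is an additive functional. The extension to every $\nu$ is known too (see [8, §3.1]), and we include the argument.

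Let $\varepsilon=2^{-m}S$. The law of $X_\varepsilon$ is absolutely continuous. By the Markov property, $M^\varepsilon_t=M_{(t-\varepsilon)^+}\circ\theta_\varepsilon$ gives the required decomposition on $[\varepsilon,S]$. For $\varepsilon'<\varepsilon$, additivity gives $M^{\varepsilon'}_t-M^\varepsilon_t=M^{\varepsilon'}_{t\wedge\varepsilon}$, whose second moment is at most $C\varepsilon$. By Doob's inequality, $M^\varepsilon$ converges to a continuous martingale $M$ with the stated brackets and with the same increments as $M^\varepsilon$ after time $\varepsilon$.

Put $N=X-X_0-M$. The part $t_i\ge\varepsilon$ of $\sum|\Delta_iN|^2$ tends to $0$ in probability. For $n\ge m$, the rest has mean at most $C\varepsilon$. ∎

### 2.2 Proof of Proposition 1

For $\|g\|<\infty$ set $\gamma_g(t)=\int Q_t|g|\,d\nu$. The lower bound in (6) gives $Q_t|g|\le AP_{\kappa t}|g|$, so
$$\int_0^T\gamma_g(t)\,dt\le Ae^{\kappa T}\|g\|. \tag{7}$$
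From the formula for $q_t$,
$$\gamma_g(s)\le(t/s)^{d/2}\gamma_g(t)\qquad(0<s\le t). \tag{8}$$
Thus $\gamma_g(t)$ is finite for all $t>0$, and
$$t\,\gamma_g(t)\le2^{d/2}\int_t^{2t}\gamma_g(s)\,ds\longrightarrow0\qquad(t\to0). \tag{9}$$

**Lemma 3.** *For $i\ge0$ and $r\in[0,1]$,*
$$E_\nu\big[|g(X_{t_i}+r\Delta_iX)|\,|\Delta_iX|^2\big]\le Ch\,\gamma_g\big(\kappa(t_i+2r^2h)\big). \tag{10}$$
*Moreover,*
$$E_\nu\sum_{i\ge1}|g(X_{t_i}+r\Delta_iX)|\,|\Delta_iX|^2\le C\|g\|. \tag{11}$$

*Proof.* By (6), $|z|^2p_h(y,y+z)\le Ch\,q_{2\kappa h}(z)$. Conditionally on $X_{t_i}=y$, the expectation in (10) is therefore at most $Ch\,Q_{2\kappa r^2h}|g|(y)$. Since $P_{t_i}\le AQ_{\kappa t_i}$ on nonnegative functions, (10) follows.

If $i\ge1$ and $s\in[t_{i+2},t_{i+3}]$, then $1\le s/(t_i+2r^2h)\le4$. By (8), the right side of (10) is then at most $C\int_{t_{i+2}}^{t_{i+3}}\gamma_g(\kappa s)\,ds$. Sum over $i$ and apply (7) with $T=3\kappa S$. ∎

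*End of the proof.* We omit the indices $k,l$ on $V_n$ and $V$. Let $\varphi$ be continuous with compact support. Since $M$ is a continuous martingale [11, Theorem II.30],
$$\sum_{i\ge1}\varphi(X_{t_i})\,\Delta_iM^k\,\Delta_iM^l\to V(\varphi)\quad\text{in probability.}$$
By Lemma 2 and Cauchy–Schwarz we may replace $M$ by $X$, so $V_n(\varphi,0)\to V(\varphi)$ in probability. If $\omega$ is the modulus of continuity of $\varphi$, then
$$\sup_r|V_n(\varphi,r)-V_n(\varphi,0)|\le\omega\big(\max_i|\Delta_iX|\big)\,W_n\to0\quad\text{in probability.}$$
Hence $\sup_r|V_n(\varphi,r)-V(\varphi)|$ tends to $0$ in probability. It is bounded in $L^2$, so it also tends to $0$ in $L^1$.

For general $g$, use (11) and $E_\nu|V(g-\varphi)|\le2\lambda e^S\|g-\varphi\|$ to get
$$\limsup_{n\to\infty}\ \sup_rE_\nu|V_n(g,r)-V(g)|\le C\|g-\varphi\|.$$
The right side can be made arbitrarily small, since $C_c(\mathbb R^d)$ is dense in $L^1(U\nu\,dx)$. ∎

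## 3 Itô's formula

Let $f\in W^{1,1}_{\rm loc}$ and $F\in W^{2,1}_{\rm loc}$. For Lebesgue-almost every $(y,z)$,
$$f(y+z)-f(y)=\sum_l\int_0^1\partial_lf(y+rz)\,z_l\,dr, \tag{12}$$
$$F(y+z)-F(y)-\nabla F(y)\cdot z=\sum_{k,l}\int_0^1(1-r)\,f_{kl}(y+rz)\,z_kz_l\,dr. \tag{13}$$
Indeed, both identities hold for mollifications, and for fixed $z$ each term converges in $L^1_{\rm loc}(dy)$.

For $i\ge1$ the pair $(X_{t_i},\Delta_iX)$ has a density. We may therefore substitute it for $(y,z)$, almost surely, whichever Borel versions are used. Only the step $i=0$ needs separate attention.

### 3.1 Quadratic covariations

**Proposition 2.** *Let $f\in W^{1,1}_{\rm loc}$ be real-valued and Borel, with $\int(f^2+|\nabla f|)\,U\nu\,dx<\infty$. Then, in probability under $\mathbb P_\nu$,*
$$[f(X),X^k]_S:=\lim_{n\to\infty}\sum_{i\ge0}\Delta_if(X)\,\Delta_iX^k=\sum_lV^{kl}(\partial_lf).$$

*Proof.* By (12) and Proposition 1,
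$$\sum_{i\ge1}\Delta_if(X)\,\Delta_iX^k=\sum_l\int_0^1V_n^{kl}(\partial_lf,r)\,dr\longrightarrow\sum_lV^{kl}(\partial_lf)\quad\text{in }L^1 .$$
As for the term $i=0$, continuity of the paths gives $f(X_0)\Delta_0X\to0$. Also, (10) with $r=1$ and then (9) give
$$E_\nu\big[f(X_h)^2|\Delta_0X|^2\big]\le Ch\,\gamma_{f^2}(2\kappa h)\to0 .\qquad∎$$

### 3.2 Forward integral

Since $\nu$ may be singular, the value $F(X_0)$ must be specified. We adopt the convention of [4]:
$$F(x)=\lim_{t\to0}P_tF(x)\quad\text{wherever this limit exists and is finite.} \tag{14}$$
This changes $F$ only on a Lebesgue-null set, because $P_tF\to F$ in $L^2(dx)$.

**Proposition 3.** *Let $F\in L^2(dx)\cap W^{2,1}_{\rm loc}$ satisfy (1) and (2). Then the limit in (14) exists and is finite for $\nu$-almost every $x$. With this convention, $F(X_t)\to F(X_0)$ in probability under $\mathbb P_\nu$ as $t\to0$.*

*Proof.* Since $U\nu=\int U\delta_x\,\nu(dx)$, conditions (1) and (2) hold for $\delta_x$, for $\nu$-almost every $x$. Fix such an $x$. We use (7)–(9) with $\delta_x$ in place of $\nu$.

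Put $u(t)=Q_tF(x)$. The heat equation gives
$$u'(t)=\tfrac12\sum_kQ_tf_{kk}(x).$$
The integration by parts is justified by cutting off $q_t$, since $F\in L^2$ and $Q_t|f_{kk}|(x)<\infty$. By (2) and (7), $u'$ is integrable on $(0,1)$. So $u(t)$ has a finite limit $\ell$ as $t\to0$.

The Gaussian Poincaré inequality [2, Proposition 4.1.1] says that the variance of $F$ under $\mathcal N(x,tI)$ is at most $t\,Q_t(|\nabla F|^2)(x)$. Hence, by (6), (1) and (9),
$$E_x\big[(F(X_t)-\ell)^2\big]\le A\,Q_{\kappa t}\big((F-\ell)^2\big)(x)\le A\Big[\kappa t\,Q_{\kappa t}(|\nabla F|^2)(x)+(u(\kappa t)-\ell)^2\Big]\to0 .$$
In particular $P_tF(x)\to\ell$, so $F(x)=\ell$. Thus $F(X_t)\to F(X_0)$ in probability under $\mathbb P_x$. Integrating in $x$ gives the same under $\mathbb P_\nu$. ∎

**Theorem 1.** *Let $\nu$ be any probability measure on $\mathbb R^d$. Let $F\in L^2(dx)\cap W^{2,1}_{\rm loc}$ satisfy (1) and (2), with the convention (14). Then the limits (4) and (5) exist in probability under $\mathbb P_\nu$, and Itô's formula (3) holds. Moreover,*
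$$[f_k(X),X^k]_S=2\sum_l\int_0^S(a_{kl}f_{kl})(X_s)\,ds .$$

*Proof.* The claims about the covariations are Proposition 2 with $f=f_k$. Now sum (13) over $i\ge1$:
$$F(X_S)-F(X_h)-\sum_{i\ge1}\nabla F(X_{t_i})\cdot\Delta_iX=\sum_{k,l}\int_0^1(1-r)\,V_n^{kl}(f_{kl},r)\,dr .$$
By Proposition 1, the right side converges in $L^1$ to
$$\frac12\sum_{k,l}V^{kl}(f_{kl})=\frac12\sum_k[f_k(X),X^k]_S .$$
On the left, $F(X_h)\to F(X_0)$ in probability by Proposition 3. The missing term $\nabla F(X_0)\cdot\Delta_0X$ tends to $0$ by continuity of the paths. So the limit (4) exists and (3) holds. ∎

The convention (14) served only to ensure that $F(X_h)\to F(X_0)$ in probability. Any version of $F$ with this property will do.

**Corollary 1.** *The conclusions of Theorem 1 hold under $\mathbb P_x$:*

*(a) for quasi-every $x$, if $F\in H^2_{\rm loc}$ is taken quasi-continuous;*

*(b) for every $x$, if $F\in W^{2,p}_{\rm loc}$, with $p\ge1$ and $p>d/2$, is taken continuous.*

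*Proof.* The paths are bounded on $[0,S]$, so after a smooth cutoff we may assume that $F$ has compact support.

(a) The function $g=|\nabla F|^2+|D^2F|$ is integrable. Its potential $x\mapsto\int g\,U\delta_x\,dy$ is $1$-excessive and, by symmetry, integrable. It is therefore finite quasi-everywhere. Also $F(X_t)\to F(x)$ almost surely under $\mathbb P_x$, for quasi-every $x$. For both facts see [7, Chapter 4].

(b) By Sobolev's embedding, $|\nabla F|^2$ and $|D^2F|$ each belong to some $L^b$ with $b\ge1$ and $b>d/2$. For $g\in L^b$, Hölder's inequality and (6) give $P_t|g|(x)\le c\,t^{-d/(2b)}\|g\|_{L^b}$. This is integrable against $e^{-t}dt$, so (1) and (2) hold for $\delta_x$. ∎

## 4 Dirichlet processes

Following [4], call $Y$ a *Dirichlet process* if it is the sum of a continuous square integrable martingale and a process $Z$ with $\sum_{i\ge0}(\Delta_iZ)^2\to0$ in probability.

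**Proposition 4.** *Let $F\in H^1_{\rm loc}$ be real-valued and Borel, and assume (1). Then $F(X)$ is a Dirichlet process under $\mathbb P_\nu$ if and only if $F(X_{2^{-n}S})\to F(X_0)$ in probability.*

*Proof.* The first increment of a Dirichlet process tends to $0$ in probability, so the condition is necessary.

For the converse, let $G$ be a Borel vector field with $\int|G|^2U\nu\,dx<\infty$, and put
$$R_i(G)=\int_0^1G(X_{t_i}+r\Delta_iX)\cdot\Delta_iX\,dr-\int_{t_i}^{t_{i+1}}G(X_s)\cdot dM_s .$$
By (11) and Itô's isometry,
$$E_\nu\sum_{i\ge1}R_i(G)^2\le C\int|G|^2\,U\nu\,dx. \tag{15}$$
Suppose first that $G$ is continuous with compact support. Replacing $G$ by $G(X_{t_i})$ in both integrals turns $R_i(G)$ into $G(X_{t_i})\cdot\Delta_iN$. The sum of the squared errors tends to $0$ in $L^1$, by uniform continuity, the bound on $W_n$ and Itô's isometry. Lemma 2 then gives $\sum_{i\ge1}R_i(G)^2\to0$ in probability. By (15) and density, this extends to every $G$.

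Take $G=\nabla F$ and $Z=F(X)-\int_0^\cdot\nabla F(X_s)\cdot dM_s$. The stochastic integral is a continuous square integrable martingale, by (1). By (12), $\Delta_iZ=R_i(\nabla F)$ for $i\ge1$. Finally, $\Delta_0Z\to0$ in probability by hypothesis. ∎

The condition at time $0$ holds if $F$ is continuous, and in the situation of Proposition 3. It also holds under $\mathbb P_x$, for quasi-every $x$, if $F$ is quasi-continuous. The special role of the initial instant is also studied in [8, 10].

**Example.** The condition does not follow from (1). Take $d\ge3$, $a=I$ and $\nu=\delta_0$, so that $U\nu(x)\le C|x|^{2-d}$. Let $\Phi$ have compact support, be smooth away from $0$, and equal $\log\log(1/|x|)$ near $0$. Then $\Phi\in H^1$, and $\Phi$ satisfies (1) because
$$\int_0^{1/2}\frac{d\rho}{\rho\log^2\rho}<\infty .$$
Yet $\Phi(X_t)\to+\infty$ almost surely as $t\to0$. No choice of $\Phi(0)$ makes $\Phi(X)$ a Dirichlet process.

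Similarly, $F(x)=x_1\Phi(x)$ satisfies the hypotheses of Théorème 1 of [4], while $f_1(X_t)\to+\infty$. So $f_1(X)$ is not a Dirichlet process. Theorem 1 above still applies to this $F$, whatever finite value is assigned to $\nabla F(0)$.

## References

[1] A. ANANOVA, R. CONT (2026) A pathwise Ito formula for weakly differentiable functions, arXiv:2608.07365.

[2] D. BAKRY, I. GENTIL, M. LEDOUX (2014) *Analysis and Geometry of Markov Diffusion Operators*, Springer.

[3] J. BERTOIN (1987) Temps locaux et intégration stochastique pour les processus de Dirichlet, *Séminaire de Probabilités XXI*, Lecture Notes in Math. 1247, pp. 191–205.

[4] K. DUPOIRON, P. MATHIEU, J. SAN MARTÍN (2004) Formule d'Itô pour des diffusions uniformément elliptiques, et processus de Dirichlet, *Potential Analysis* 21, pp. 7–33; arXiv:math/0210118. All numbering and comments above refer to the arXiv text, which has not been compared with the journal version.

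[5] H. FÖLLMER (1981) Calcul d'Itô sans probabilités, *Séminaire de Probabilités XV*, Lecture Notes in Math. 850, pp. 143–150.

[6] H. FÖLLMER, P. PROTTER (2000) On Itô's formula for multidimensional Brownian motion, *Probab. Theory Related Fields* 116, pp. 1–20.

[7] M. FUKUSHIMA, Y. OSHIMA, M. TAKEDA (1994) *Dirichlet Forms and Symmetric Markov Processes*, de Gruyter.

[8] T. KLIMSIAK (2010) On time-dependent functionals of diffusions corresponding to divergence form operators, arXiv:1003.5484.

[9] N. V. KRYLOV (1980) *Controlled Diffusion Processes*, Springer.

[10] T. LYONS, L. STOICA (1999) The limits of stochastic integrals of differential forms, *Ann. Probab.* 27, pp. 1–49.

[11] P. PROTTER (2004) *Stochastic Integration and Differential Equations*, 2nd ed., Springer.

[12] A. ROZKOSZ (1996) Stochastic representation of diffusions corresponding to divergence form operators, *Stochastic Process. Appl.* 63, pp. 11–33.

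[13] A. ROZKOSZ (2001) On Dirichlet processes associated with second order divergence form operators, *Potential Analysis* 14, pp. 123–148.

[14] D. W. STROOCK (1988) Diffusion semigroups corresponding to uniformly elliptic divergence form operators, *Séminaire de Probabilités XXII*, Lecture Notes in Math. 1321, pp. 316–347.
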